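# BiKAT Is Complete for Race-Free Alignments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relational proof by alignment is sound only if the alignment covers every pair of executions. BiKAT expresses this requirement as an equation, but it has not been known when its axioms suffice to prove that equation. Even the law for conditionally aligned loops was established only under \*-continuity. We show that BiKAT proves every relationally valid equation between *race-free* terms, those in which the history determines which program is scheduled next. The programs may be nondeterministic and the schedule may inspect both states. The fragment is decidable. We also prove the loop law in every BiKAT, and extend it to any number of programs. Unrestricted completeness is false: a valid star-free equation fails in a \*-continuous BiKAT with projections. Nor does our theorem extend to unambiguous terms, to inequalities, or to relational hypotheses.

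## 1 Introduction

To prove that two programs are related, one usually begins by deciding which of their steps to line up. This yields a product program. The product must satisfy the specification, and it must be ***adequate***: no pair of executions may be lost. Antonopoulos et al. [2] introduced BiKAT to make adequacy a matter of calculation. BiKAT extends Kleene algebra with tests (KAT) by a left and a right embedding of programs, which commute with each other. The term $\langle c\mid c'\rangle$ denotes all pairs of executions of $c$ and $c'$. An alignment $B$ is adequate under precondition $R$ when $R\langle c\mid c'\rangle\le B$.

The value of this approach depends on whether true equations can be derived. The strongest alignment law of [2], for loops whose iterations are scheduled by conditions on both states, is proved there only for \*-continuous BiKATs. That paper leaves three questions.

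1. Does the loop law hold in every BiKAT [2, Sect. 6]?
2. Is the analogous law for transition systems provable? This is conjectured for \*-continuous BiKATs [2, Sect. 8.2].
3. Is BiKAT, with or without projections, complete for relational models [2, Sect. 8.4]?

Later work shows that dropping continuity is a real issue. Kleene algebra with commutativity conditions is undecidable [3, 10]. It is decidable, and agrees with its \*-continuous version, when commutation is transitive [17]. But left-right commutation is not transitive once there are two actions on one side and one on the other.

We answer all three questions and identify a large complete fragment. Informally, a term has a race if, after some history, it allows both a left action ahead of a later right action and a right action ahead of a later left action. Our main result is this.

> *An equation between race-free terms holds in all relational BiKATs if and only if it holds in all BiKATs.*

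**Contributions**

- We prove completeness and decidability for equations between race-free terms (Theorem 5.1). Hence every adequate race-free alignment is provably adequate (Corollary 5.2).
- We prove a conditional alignment law for any number of programs, without continuity (Theorem 4.1). This answers questions 1 and 2 positively.
- We answer question 3 negatively, even for \*-continuous BiKATs with projections (Theorem 6.2). We also show that three natural extensions of Theorem 5.1 are false.

**Outline.** Sect. 2 gives examples and Sect. 3 fixes definitions. Sect. 4 treats conditional alignment. Sect. 5 proves the completeness theorem, and Sect. 6 shows its limits. Sect. 7 discusses related work and open problems.

## 2 Examples of Alignment Equations

We write $\langle c]$ and $[c\rangle$ for the left and right embeddings, and juxtaposition for sequence.

**Example 2.1.** *Conditionally aligned loops.* Consider loops with guards $e,e'$ and bodies $c,c'$. Put $x=\langle ec]$, $y=[e'c'\rangle$ and $T=\langle\neg e\mid\neg e'\rangle$. Given bitests $Q$ and $R$ that select one-sided iterations, the expansion law of [2] is

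$$x^*y^*T=\big(Qx+Ry+\neg Q\,\neg R\,xy+\neg Q\,x\,[\neg e'\rangle+\neg R\,\langle\neg e]\,y\big)^*\,T.\tag{1}$$

The known proof writes $x^*y^*$ as a supremum and uses induction on the total number of iterations. Sect. 4 derives (1) from the axioms.

**Example 2.2.** *Schedules that drift apart.* Both sides of

$$\langle a\mid b\rangle^*\big(\langle aa]^*+[bb\rangle^*\big)=\langle(aa)^*\mid(bb)^*\rangle+\langle a(aa)^*\mid b(bb)^*\rangle$$

describe the pairs of runs whose lengths have the same parity. One side proceeds in lockstep and the other runs the left program first. Both are race-free, but the distance between the two schedules is unbounded. The main difficulty in Sect. 5 is to describe by finite means what happens between two arbitrary schedules.

**Example 2.3.** *A true entailment that BiKAT misses.* Fix a bitest $P$ and define

$$\mathsf{chg}\,W=PW\neg P+\neg P\,WP,\qquad \mathsf{keep}\,W=PWP+\neg P\,W\neg P.$$

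Each of the following hypotheses is a pair of relational Hoare judgments:

$$\mathsf{chg}\langle a_1a_2]=0,\quad \mathsf{chg}[b_1b_2\rangle=0,\quad \mathsf{chg}\langle a_1\mid b_2\rangle=0,\quad \mathsf{keep}\langle a_2\mid b_1\rangle=0.\tag{2}$$

In relational models they imply $\langle a_1a_2\mid b_1b_2\rangle=0$. To see why, take a pair of executions, and let $P_{ij}$ be the truth value of $P$ after $i$ left and $j$ right steps. The hypotheses give the contradictory conditions

$$P_{01}=P_{21},\qquad P_{10}=P_{12},\qquad P_{01}=P_{12},\qquad P_{10}\ne P_{21}.$$

The same argument shows that this equation is relationally valid:

$$\begin{aligned}\langle a_1a_2\mid b_1b_2\rangle={}&[b_1\rangle\,(\mathsf{chg}\langle a_1a_2])\,[b_2\rangle+\langle a_1]\,(\mathsf{chg}[b_1b_2\rangle)\,\langle a_2]\\&+[b_1\rangle\,(\mathsf{chg}\langle a_1\mid b_2\rangle)\,\langle a_2]+\langle a_1]\,(\mathsf{keep}\langle a_2\mid b_1\rangle)\,[b_2\rangle.\end{aligned}\tag{3}$$

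The argument combines four points that lie on no single interleaving. Sect. 6 shows that BiKAT cannot reproduce it.

## 3 Preliminaries

### 3.1 KAT and BiKAT

A KAT is a Kleene algebra with a Boolean subalgebra of tests [9]. We use the induction axioms

$$y+xz\le z\Rightarrow x^*y\le z,\qquad y+zx\le z\Rightarrow yx^*\le z,$$

and these standard consequences:

- $xy\le yz$ implies $x^*y\le yz^*$;
- $(x+y)^*=x^*(1+y(x+y)^*)$;
- $xy=yx$ implies $x^*y=yx^*$ and $(x+y)^*=x^*y^*$.

The same laws hold for matrices over a Kleene algebra, including rectangular matrices of matching dimensions [8].

Following [2], a ***BiKAT*** over a KAT $\mathbb A$ is a KAT with two homomorphisms $\langle\_]$ and $[\_\rangle$ from $\mathbb A$ that satisfy

$$\text{(LRC)}\qquad\langle x][y\rangle=[y\rangle\langle x].$$

We write $\langle x\mid y\rangle$ for this product. The tests of a BiKAT are called ***bitests***. A BiKAT is ***\*-continuous*** if $xy^*z=\sup_n xy^nz$ holds in both KATs. It has ***projections*** if there are additive maps $\swarrow,\searrow$ to $\mathbb A$ such that ${\swarrow}\langle x]=x={\searrow}[x\rangle$, and ${\swarrow}[x\rangle=1={\searrow}\langle x]$ for $x\ne0$.

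In a ***relational BiKAT***, $\mathbb A$ consists of relations on a set $\Sigma$, and the BiKAT consists of relations on $\Sigma\times\Sigma$. Tests are sub-identities. Each embedding acts on its own component and leaves the other unchanged.

Fix finite sets of primitive actions, primitive tests and primitive bitests. A ***term*** is built by the KAT operations from primitive bitests and from left and right embeddings of the other primitives. Embeddings of compound unary terms are expanded homomorphically. An equation is ***derivable*** if it holds in every BiKAT, or equivalently follows from the axioms. It is ***relationally valid*** if it holds in every relational BiKAT.

### 3.2 Paths and Grids

An ***atom*** is a truth assignment to the left primitive tests, the right primitive tests and the primitive bitests. We call these three components its left part, right part and label. An atom is identified with the corresponding conjunction.

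A ***path*** is a sequence $\alpha_0a_1\alpha_1\cdots a_n\alpha_n$ of atoms and embedded primitive actions, in which left actions preserve the right part and right actions preserve the left part. A ***step*** is a path with one action. The product $x\diamond y$ joins two paths when $x$ ends with the first atom of $y$, keeping one copy of that atom.

Sets of paths form a KAT whose tests are the sets of atoms. A term $A$ denotes a set $L(A)$ in this KAT, each action denoting the set of all its steps. By Kleene's theorem, the sets $L(A)$ are exactly the regular sets of paths.

**Lemma 3.1.** *If $L(A)=L(B)$ then $A=B$ is derivable.*

*Proof.* Call $\alpha a\beta$ bad if $a$ changes the part of the atom belonging to the other side. By LRC, the sum $z$ of all bad triples is $0$ in every BiKAT. Paths are the guarded strings without a bad factor. Let $u$ be the star of the sum of all actions. Then $A+uzu$ and $B+uzu$ have the same guarded strings. Terms with the same guarded strings are equal in every KAT [9]. ∎

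Thus, given an interpretation in a BiKAT, each regular set $X$ has a well-defined value $[\![X]\!]$, and $[\![\_]\!]$ is a KAT homomorphism.

A ***grid*** of width $m$ and height $n$ consists of left actions $a_1,\dots,a_m$, right actions $b_1,\dots,b_n$, and an atom at each point $(i,j)$ with $0\le i\le m$ and $0\le j\le n$. The left part of that atom depends only on $i$, and the right part only on $j$. Column $i$ consists of the points $(i,\cdot)$ and row $j$ of the points $(\cdot,j)$. The origin is $(0,0)$.

Each monotone route from $(0,0)$ to $(m,n)$ spells a path, using $a_i$ to enter column $i$ and $b_j$ to enter row $j$. These are the paths of the grid. A grid of width or height $0$ has just one path, and we identify the two. Let $\mathrm{Gr}(X)$ be the set of grids having a path in $X$, and let $\mathrm{Gr}(A)=\mathrm{Gr}(L(A))$.

**Lemma 3.2.** *$A\le B$ is relationally valid iff $\mathrm{Gr}(A)\subseteq\mathrm{Gr}(B)$.*

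*Proof.* In a relational BiKAT, two executions $\sigma_0a_1\sigma_1\cdots a_m\sigma_m$ and $\tau_0b_1\tau_1\cdots b_n\tau_n$ determine a grid, whose atom at $(i,j)$ is the one true of $(\sigma_i,\tau_j)$. A term $A$ relates two state pairs iff some path of $L(A)$ can be run from one to the other. That happens iff some pair of executions between them has its grid in $\mathrm{Gr}(A)$. This proves the "if" direction.

Conversely, given a grid $G$, take distinct states $\sigma_0,\dots,\sigma_m,\tau_0,\dots,\tau_n$. In the BiKAT of all relations, interpret the primitives so that the only transitions are those of the two executions above, and so that their grid is $G$. Then any term $A$ relates $(\sigma_0,\tau_0)$ to $(\sigma_m,\tau_n)$ iff $G\in\mathrm{Gr}(A)$. ∎

The ***residual*** of a set $X$ by a path $x$ is $x^{-1}X=\{y\mid x\diamond y\in X\}$. A regular set has finitely many residuals, all regular.

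**Definition 3.3.** A set of paths is ***race-free*** if each of its residuals satisfies at least one of these conditions:

- every member that contains a left action has a left action first;
- every member that contains a right action has a right action first.

A term $A$ is race-free if $L(A)$ is.

This property is decidable and passes to subsets. Every product $R\langle c\mid c'\rangle$ is race-free, whatever the programs are.

Deterministic two-tape automata with end markers also give race-free terms, when the markers are replaced by $1$. Indeed, the state reached on a prefix names the tape to be read next. A continuation either reads that tape first or never reads it again, and after a marker only one tape remains.

## 4 Conditional Alignment in Any BiKAT

The following law concerns $k$ commuting loops. The guard $G_M$ permits the loops in $M$ to perform one iteration together.

**Theorem 4.1 (conditional alignment).** *In a KAT, let $x_1,\dots,x_k$ be elements and $e_1,\dots,e_k$ tests with $x_i=e_ix_i$. Suppose $x_i$ commutes with $x_j$, $e_j$ and $\neg e_j$ whenever $i\ne j$. For each nonempty $M\subseteq\{1,\dots,k\}$ let $G_M$ be a test, and put*

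$$x_M=\prod_{i\in M}x_i,\qquad e_M=\prod_{i\in M}e_i,\qquad T=\prod_i\neg e_i,\qquad d=\sum_M G_Mx_M.$$

*If a test $I$ satisfies $Id\le IdI$ and the covering condition $I\le T+\sum_MG_Me_M$, then*

$$I\,x_1^*\cdots x_k^*\,T=I\,d^*\,T.$$

*Proof.* We have $d^*\le(\sum_ix_i)^*=x_1^*\cdots x_k^*$, so only $\le$ needs proof.

We may assume $I=1$. Indeed, adding $\neg I$ to each singleton guard makes the covering condition hold with $1$ in place of $I$, and changes $d$ to $\hat d=d+\neg I\sum_ix_i$. Since $I\hat d=Id\le dI$, the element $Id^*I$ is closed under right multiplication by $\hat d$. So $I\hat d^*\le Id^*$.

Since $x_M=e_Mx_M$, we may also assume $G_M\le e_M$.

Proceed by induction on $k$, the case $k=0$ being trivial. Let $y=x_2+\dots+x_k$ and $U=\neg e_2\cdots\neg e_k$. Write $d=d_0+d_1x_1$, where

$$d_0=\sum_{1\notin M}G_Mx_M,\qquad d_1=\sum_{1\in M}G_Mx_{M\setminus\{1\}}.$$

Apply the induction hypothesis to $x_2,\dots,x_k$. As the guard of $M$ use $G_M+G_{M\cup\{1\}}$, adding $G_{\{1\}}$ when $M$ is a singleton. The covering condition holds because $T\le U$ and $G_{\{1\}}\le U+\sum_{j>1}G_{\{1\}}e_j$. The resulting loop body is below $d_0+d_1y^*$. As $d_0,d_1\le y^*$, we obtain

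$$y^*U\le(d_0+d_1y^*)^*U\le d_0^*U+d_0^*d_1y^*U.\tag{4}$$

The covering condition gives $Ue_1\le G_{\{1\}}$, hence $Ux_1\le dU$. Therefore

$$\begin{array}{rll}y^*Ux_1&\le d_0^*Ux_1+d_0^*d_1x_1y^*U&\quad\text{(4), commutation}\\&\le d^*y^*U&\quad Ux_1\le dU,\ d_0\le d,\ d_1x_1\le d.\end{array}$$

So $d^*y^*U$ is closed under right multiplication by $x_1$, and $y^*Ux_1^*\le d^*y^*U$.

Next multiply (4) on the right by $\neg e_1$. This test commutes with $y^*U$ and with each $x_{M\setminus\{1\}}$, and it annihilates $G_M$ when $1\in M$. So $y^*T\le d_0^*T$. Altogether,

$$x_1^*y^*T=y^*Ux_1^*\neg e_1\le d^*y^*T\le d^*T.\qquad∎$$

**Corollary 4.2.** *The following hold in every BiKAT.*

*(a) The expansion law (1).*

*(b) Let $x=\langle\sum_ig_ia_i]$ and $y=[\sum_jg'_ja'_j\rangle$ be the bodies of two guarded transition systems. Put $e_1=\langle\sum_i g_i]$, $e_2=[\sum_j g'_j\rangle$ and $T=\neg e_1\neg e_2$. For bitests $J,L,R$, let $d=Jxy+Lx+Ry$. If $Id\le IdI$ and $I\le T+Je_1e_2+Le_1+Re_2$, then $Ix^*y^*T=Id^*T$.*

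*Proof.* Part (b) is the case $k=2$ of Theorem 4.1, whose commutation assumptions follow from LRC. For (a), take $e_1=\langle e]$, $e_2=[e'\rangle$, $I=1$, and

$$G_{\{1\}}=Q+\neg e_2,\qquad G_{\{2\}}=R+\neg e_1,\qquad G_{\{1,2\}}=\neg Q\,\neg R.\qquad∎$$

It is shown in [2] that the proof rule caWh for conditionally aligned loops is sound in any BiKAT satisfying (1). By (a), it is sound in all BiKATs.

Part (b) proves the conjecture of [2, Sect. 8.2], without continuity. Its side condition makes explicit that a scheduled side must be enabled. Some such condition is necessary: with $L=1$ and $R=J=0$, the right program never runs.

## 5 Completeness for Race-Free Terms

**Theorem 5.1 (completeness).** *An equation between race-free terms is derivable iff it is relationally valid. Whether this is so is decidable.*

**Corollary 5.2 (adequacy).** *Let $c,c'$ be unary terms, $R$ a Boolean term and $B$ a race-free term. Then $R\langle c\mid c'\rangle\le B$ is derivable iff it is relationally valid, and this is decidable.*

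*Proof.* Let $X$ consist of the paths of $L(B)$ whose first atom satisfies $R$, and whose left and right projections are guarded strings of $c$ and $c'$. This set is effectively regular, and it is race-free. The three conditions have the same truth values on all paths of a given grid, so

$$\mathrm{Gr}(X)=\mathrm{Gr}(B)\cap\mathrm{Gr}(R\langle c\mid c'\rangle).$$

Thus the inequality is valid iff $R\langle c\mid c'\rangle$ and a term for $X$ are equal in all relational BiKATs. In that case Theorem 5.1 and Lemma 3.1 give $R\langle c\mid c'\rangle=[\![X]\!]\le B$ in every BiKAT. ∎

To prove Theorem 5.1, we merge the automata of the two terms into one finite automaton, some of whose states allow both sides to move. We then show by calculation that the extra freedom does not change the value of either term.

### 5.1 Reduction to Strict Sets

A set of paths is ***strict*** if each of its residuals is of one of three kinds:

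- ***left***: every member has a left action first (we count $\emptyset$ as left);
- ***right***: it is nonempty and every member has a right action first;
- ***final***: it consists of a single atom.

**Proposition 5.3.** *Suppose there are no primitive unary tests. If $X$ and $Y$ are strict regular sets with $\mathrm{Gr}(X)=\mathrm{Gr}(Y)$, then $[\![X]\!]=[\![Y]\!]$ in every BiKAT.*

*Proof of Theorem 5.1 from Proposition 5.3.* Derivable equations are relationally valid. Conversely, let $A,B$ be race-free with $\mathrm{Gr}(A)=\mathrm{Gr}(B)$.

Partition $L(A)$ and $L(B)$ according to the unary parts $p_0,p'_0$ of the first atom, whether a left action occurs, and whether a right action occurs. All paths of a grid are classified alike, so corresponding pieces $X,Y$ have the same grids. It suffices to show $[\![X]\!]=[\![Y]\!]$. If one side has no actions, each grid has just one path and $X=Y$.

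Otherwise, encode the paths over new primitive actions. Replace each action $a$ by a triple $(a,p,f)$. Here $p$ is the part of the following atom on the side of $a$, and the bit $f$ says whether $a$ is the last action on its side. Erase the unary parts of all atoms. This finite-state transduction yields regular sets $\hat X,\hat Y$ without unary tests.

The encoding applies equally to grids, and the paths of an encoded grid are the encodings of its paths. Every grid having an encoded path is an encoded grid. Hence $\mathrm{Gr}(\hat X)=\mathrm{Gr}(\hat Y)$.

To see that $\hat X$ is strict, consider a prefix of one of its members.

- If the prefix contains the last action of both sides, its residual is final.
- If it contains the last action of just one side, every continuation starts with an action of the other side.
- If it contains neither, every continuation has actions of both sides. Race-freedom of $X$ forces all continuations to start on the same side.

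The same holds for $\hat Y$.

Now interpret $(a,p,f)$ as the unary element $ap$. Making this substitution in a term for $\hat X$, and prefixing $\langle p_0\mid p'_0\rangle$, gives a term whose set of paths is $X$. So

$$[\![X]\!]=\langle p_0\mid p_0'\rangle[\![\hat X]\!]=\langle p_0\mid p_0'\rangle[\![\hat Y]\!]=[\![Y]\!].$$

For decidability, search in parallel for a derivation and for a grid that separates the two terms. Exactly one search succeeds. ∎

The rest of this section proves Proposition 5.3. Atoms are now just labels. Fix one atom $\delta$ as a default.

### 5.2 Derivatives of Sets of Grids

Let $s=\alpha a\beta$ be a left step and $G$ a grid with $\beta$ at its origin. Define $s\cdot G$ by adding a new column $0$, joined to $G$ by $a$, with $\alpha$ at the origin and $\delta$ at its other points. For a right step, add a new row in the same way.

The ***derivative*** of a set $Z$ of grids by a step $s$ is

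$$Z/s=\{G\mid s\cdot G\text{ is defined and belongs to }Z\}.$$

It is a left or right derivative according to the side of $s$. Note that $Z/s/t$ is empty unless $s$ ends with the first atom of $t$.

Call $Z$ ***left-ready*** if it contains no grid of width $0$, and membership in $Z$ does not depend on the atoms of column $0$ other than the origin. Suppose $Z$ is left-ready and $G$ has positive width. If $s$ is the first step along row $0$ of $G$, then

$$G\in Z\iff(G\text{ with column }0\text{ deleted})\in Z/s.\tag{5}$$

***Right-ready*** is defined symmetrically.

**Lemma 5.4.** *(a) Right derivatives of left-ready sets are left-ready, and symmetrically.*

*(b) If $Z$ is both left-ready and right-ready, $a$ is a left action and $b$ a right action, then for all atoms $\alpha,\beta,\beta',\gamma$,*

$$Z/(\alpha b\beta)/(\beta a\gamma)=Z/(\alpha a\beta')/(\beta'b\gamma).$$

*Proof.* (a) Adding a row preserves width. It also sends the points of column $0$ to non-origin points of column $0$.

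(b) The grids $(\alpha b\beta)\cdot(\beta a\gamma)\cdot G$ and $(\alpha a\beta')\cdot(\beta'b\gamma)\cdot G$ can differ only at $(0,1)$ and $(1,0)$. ∎

Let $\mathcal Q$ be the finite set consisting of $\emptyset$ and the residuals of $X$ and $Y$. It is closed under taking residuals. Call the sets $\mathrm{Gr}(q)$, for $q\in\mathcal Q$, ***basic***.

If $q$ is left, any path that puts a grid in $\mathrm{Gr}(q)$ leaves column $0$ immediately. So $\mathrm{Gr}(q)$ is left-ready, and

$$\mathrm{Gr}(q)/s=\mathrm{Gr}(s^{-1}q)\quad\text{for every left step }s.\tag{6}$$

The symmetric facts hold if $q$ is right. If $q$ is final, $\mathrm{Gr}(q)$ consists of one grid with a single point. It is then ready on neither side, and all its derivatives are empty.

Let $\mathcal V_L$ be the closure of the basic sets under left derivatives, and $\mathcal V_R$ their closure under right derivatives. Both can be infinite. The states of the merged automaton will be

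$$\mathcal N=\mathcal V_L\cap\mathcal V_R.$$

**Lemma 5.5.** *Every member of $\mathcal V_R$ is basic, or is left-ready with all its left derivatives in $\mathcal V_R$. The symmetric statement holds for $\mathcal V_L$.*

*Proof.* Write a non-basic member as $Z=\mathrm{Gr}(q)/t_1/\cdots/t_n$, with right steps $t_i$ and $n\ge1$ minimal. If $q$ were right or final, $\mathrm{Gr}(q)/t_1$ would be basic. So $q$ is left, and $Z$ is left-ready by Lemma 5.4(a).

Let $s=\beta a\gamma$ be a left step. If adjacent atoms in $t_1,\dots,t_n,s$ fail to match, then $Z/s=\emptyset\in\mathcal V_R$. Otherwise let $\alpha$ be the first atom of $t_1$. Let $t'_i$ be $t_i$ with both atoms replaced by $\delta$, except that $t'_n$ ends in $\gamma$. The grids

$$t_1\cdots t_n\cdot s\cdot G\qquad\text{and}\qquad(\alpha a\delta)\cdot t'_1\cdots t'_n\cdot G$$

differ only at non-origin points of column $0$. Since $\mathrm{Gr}(q)$ is left-ready,

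$$Z/s=\mathrm{Gr}(q)/(\alpha a\delta)/t'_1/\cdots/t'_n.$$

This belongs to $\mathcal V_R$ by (6). ∎

### 5.3 The Merged Automaton Is Finite

**Lemma 5.6.** *$\mathcal N$ is finite.*

*Proof.* Write $Z|_n$ for the set of grids in $Z$ of height less than $n$. We prove two claims.

*Claim 1. For each $n$, the members of $\mathcal V_L$ have only finitely many restrictions $Z|_n$.*

This is trivial for $n=0$. By Lemma 5.5, a member $Z$ is one of finitely many basic sets, or is right-ready with its right derivatives in $\mathcal V_L$. In the second case, the mirror image of (5) shows that $Z|_{n+1}$ is determined by the restrictions $(Z/t)|_n$. There are finitely many right steps $t$, so the claim follows by induction.

*Claim 2. There is $n_0$ such that each member $Z$ of $\mathcal V_R$ is determined by $Z|_{n_0}$.*

Regard sets of grids as vectors over the two-element field, with symmetric difference as addition. Derivatives and restrictions are linear, and the left-ready sets form a subspace.

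Let $\mathcal U$ be the span of $\mathcal V_R$. Let $\mathcal U^\circ$ be the subspace of its left-ready members whose left derivatives all lie in $\mathcal U$. By Lemma 5.5, $\mathcal U^\circ$ has finite codimension in $\mathcal U$. Put

$$\mathcal U_n=\{Z\in\mathcal U\mid Z|_n=\emptyset\}.$$

The descending chain of subspaces $\mathcal U_n+\mathcal U^\circ$ is therefore constant from some $n_0$ on. It suffices to show $\mathcal U_{n_0}=\{\emptyset\}$.

Suppose not. Choose $n\ge n_0$ such that some member of $\mathcal U_{n_0}$ contains a grid of height less than $n$. Among all $Z\in\mathcal U_{n_0}$ and $G\in Z|_n$, choose a pair for which $G$ has least width. By the choice of $n_0$, we can write $Z=Z_1+Z_2$ with $Z_1\in\mathcal U_n$ and $Z_2\in\mathcal U^\circ$. Then $G\in Z_2$ and $Z_2\in\mathcal U_{n_0}$.

Since $Z_2$ is left-ready, $G$ has positive width. By (5), deleting its column $0$ gives a member of a left derivative $Z_2/s$. This derivative lies in $\mathcal U$. It lies in $\mathcal U_{n_0}$ because adding a column does not change height. We have found a narrower grid of the same height, a contradiction.

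By Claim 2, restriction to height less than $n_0$ is injective on $\mathcal N$. By Claim 1, its image is finite. ∎

Let $\mathcal N_L$ be the set of left-ready members of $\mathcal N$ whose left derivatives all lie in $\mathcal N$. Define $\mathcal N_R$ symmetrically. By (6), $\mathrm{Gr}(q)\in\mathcal N_L$ when $q$ is left, and $\mathrm{Gr}(q)\in\mathcal N_R$ when $q$ is right.

**Lemma 5.7.** *If $Z\in\mathcal N_L\cap\mathcal N_R$, its right derivatives lie in $\mathcal N_L$ and its left derivatives lie in $\mathcal N_R$.*

*Proof.* Let $t$ be a right step. Then $Z/t$ lies in $\mathcal N$, and it is left-ready by Lemma 5.4(a).

For a left step $s$, we have $Z/t/s\in\mathcal V_L$ because $Z/t\in\mathcal V_L$. If the atoms of $t$ and $s$ do not match, $Z/t/s$ is empty and so is basic. Otherwise, by Lemma 5.4(b), it equals $Z/s'/t'$ for a left step $s'$ and a right step $t'$. Since $Z/s'\in\mathcal N\subseteq\mathcal V_R$, this set lies in $\mathcal V_R$ too. Thus $Z/t\in\mathcal N_L$. The other statement is symmetric. ∎

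### 5.4 The Schedule Does Not Matter

Fix an interpretation in any BiKAT, and identify each step with its value. Define the following finite matrices.

- $D$ is indexed by $\mathcal Q\times\mathcal Q$. If $q$ is left or right, $D[q,q']$ is the sum of the steps $s$ of that side with $s^{-1}q=q'$. Rows of final residuals are zero.
- $H$ is indexed by $\mathcal Q\times\mathcal N$. Its entry $H[q,Z]$ is $1$ if $\mathrm{Gr}(q)=Z$, and $0$ otherwise.
- $\ell$ is indexed by $\mathcal N\times\mathcal N$. For $Z\in\mathcal N_L$, the entry $\ell[Z,Z']$ is the sum of the left steps $s$ with $Z/s=Z'$. Other rows are zero. The matrix $r$ is defined symmetrically.
- $E_L,E_R,E_F$ are the diagonal $0$–$1$ matrices on $\mathcal Q$ selecting the left, right and final residuals.
- $E$ is the diagonal $0$–$1$ matrix on $\mathcal N$ selecting $\mathcal N_L$.

By (6) and the remarks following it,

$$E_LH\ell=E_LDH,\qquad E_RHr=E_RDH,\qquad E_FH\ell=E_FHr=E_FDH=0.$$

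Consequently

$$DH\le H(\ell+r),\qquad Hr\le DH+E_LHr.\tag{7}$$

**Lemma 5.8.** $E_LHr^*\ell\le DHr^*$.

*Proof.* Lemma 5.7 gives $Er\le ErE$. By star induction, $Er^*\le(Er)^*E\le(Er)^*$.

Next we show $Er\ell\le\ell r$. The $(Z,Z')$ entry on the left is a sum of products $ts$, where $Z\in\mathcal N_L\cap\mathcal N_R$ and $Z/t/s=Z'$. Such a product is zero unless $t=\alpha b\beta$ and $s=\beta a\gamma$. In that case LRC gives

$$ts\le\alpha\,ba\,\gamma=\alpha\,ab\,\gamma=\sum_{\beta'}(\alpha a\beta')(\beta'b\gamma).$$

Each $Z/(\alpha a\beta')$ lies in $\mathcal N_R$ by Lemma 5.7. Its derivative by $\beta'b\gamma$ is $Z'$ by Lemma 5.4(b). So each summand is below $(\ell r)[Z,Z']$.

It follows that $Er^*\ell\le(Er)^*\ell\le\ell r^*$. Since $E_LH=E_LHE$, we conclude

$$E_LHr^*\ell\le E_LH\ell r^*\le DHr^*.\qquad∎$$

The next lemma says that every run of the merged automaton can be rearranged into a run that obeys the original schedule, followed by moves on one side only.

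**Lemma 5.9.** $H(\ell+r)^*\le D^*H(\ell^*+r^*)$.

*Proof.* By (7), the matrix $D^*(H+E_LHr^*)$ is closed under right multiplication by $r$. It is above $H$, so it is above $Hr^*$. Put $W=D^*H(\ell^*+r^*)$. Then

$$\begin{array}{rll}Hr^*\ell&\le D^*(H\ell+E_LHr^*\ell)&\quad\text{preceding observation}\\&\le D^*(H\ell+DHr^*)&\quad\text{Lemma 5.8}\\&\le W.\end{array}$$

Hence $W\ell=D^*H\ell^*\ell+D^*Hr^*\ell\le W$. Symmetrically, $Wr\le W$. Since $H\le W$, star induction finishes the proof. ∎

*Proof of Proposition 5.3.* Let $v$ be the column vector with $v_q=[\![q]\!]$. Let $o$ be the column vector in which $o_Z$ is the sum of the atoms that belong to $Z$ as one-point grids. We claim

$$v=D^*Ho,\qquad H\ell^*o\le v,\qquad Hr^*o\le v.\tag{8}$$

Since $[\![\_]\!]$ is a homomorphism, it suffices to check these facts for regular sets of paths.

The entry $(Ho)_q$ is $q$ when $q$ is final, and is empty otherwise. So the equation says that the automaton of residuals accepts $q$ from state $q$.

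A path in $(H\ell^*o)_q$ has the form $s_1\diamond\dots\diamond s_n\diamond\alpha$, with left steps $s_i$ and $\alpha\in\mathrm{Gr}(q)/s_1/\cdots/s_n$. It is therefore a grid of height $0$ in $\mathrm{Gr}(q)$. Such a grid has only one path, so that path is in $q$. The last inequality is symmetric.

Now calculate:

$$\begin{array}{rll}v&=D^*Ho&\quad\text{(8)}\\&\le H(\ell+r)^*o&\quad\text{(7)}\\&\le D^*H(\ell^*+r^*)o&\quad\text{Lemma 5.9}\\&\le D^*v=v&\quad\text{(8)}.\end{array}$$

Thus $v=H(\ell+r)^*o$. Row $q$ of $H$ depends only on $\mathrm{Gr}(q)$, and hence so does $[\![q]\!]$.

For each atom $\alpha$, the residuals $\alpha^{-1}X$ and $\alpha^{-1}Y$ have the same grids, so they have the same value. Summing over $\alpha$ gives $[\![X]\!]=[\![Y]\!]$. ∎

## 6 Beyond Race-Free Equations

### 6.1 A Family of Countermodels

Take no unary tests and one primitive bitest $P$. For paths $x,y$, a left action $a$ and a right action $b$, call

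$$\{x\,a\,\beta\,b\,y\mid\beta\text{ an atom}\}\qquad\text{and}\qquad\{x\,b\,\beta\,a\,y\mid\beta\text{ an atom}\}$$

opposite ***corners***. A set of paths is ***balanced*** if it meets a corner exactly when it meets the opposite corner.

**Lemma 6.1.** *Let $F$ be balanced. There is an interpretation in a \*-continuous BiKAT under which a term $A$ is $0$ iff no member of $L(A)$ is a factor of a member of $F$. Every equation that fails there also fails in a \*-continuous BiKAT with projections.*

*Proof.* For arbitrary sets of paths, put $X\approx Y$ if, for all paths $x,y$, the set $x\diamond X\diamond y$ meets $F$ exactly when $x\diamond Y\diamond y$ does. This equivalence respects products and arbitrary unions. So the quotient is a \*-continuous KAT.

As underlying KAT take all languages over the primitive actions, with tests $\emptyset$ and $\{\varepsilon\}$. Let $\langle U]$ be the class of the set of paths whose actions are all left and spell a word of $U$. Define $[U\rangle$ symmetrically. These maps are homomorphisms. Balance is LRC for single letters, and LRC for languages follows by products and unions.

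Interpret each primitive in the evident way. A term $A$ then denotes the class of $L(A)$, which gives the stated criterion for being $0$.

For projections, consider the BiKAT of all sets of pairs of words, with only the trivial tests. It has the same underlying KAT, with $\langle U]=U\times\{\varepsilon\}$ and $[U\rangle=\{\varepsilon\}\times U$. Taking first or second components gives it projections. The direct product of the two BiKATs is \*-continuous and inherits projections from this second factor. Interpret $P$ as $1$ in the second factor. An equation that fails in the first factor fails in the product. ∎

### 6.2 BiKAT Is Incomplete

**Theorem 6.2 (incompleteness).** *Equation (3) is relationally valid but fails in a \*-continuous BiKAT with projections. Moreover, there is a \*-continuous BiKAT in which the hypotheses (2) hold and $\langle a_1a_2\mid b_1b_2\rangle\ne0$.*

*Proof.* Validity was shown in Example 2.3. Consider the paths whose left actions are $a_1a_2$ and whose right actions are $b_1b_2$. Each follows a route from $(0,0)$ to $(2,2)$ and has five atoms $\alpha_0,\dots,\alpha_4$. Let $F$ consist of those for which

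- $\alpha_0=\alpha_2=\alpha_4=\neg P$, and
- $\alpha_1\ne\alpha_3$ iff the route visits both $(1,0)$ and $(2,1)$.

The set $F$ is balanced. Passing to an opposite corner moves just one interior point of the route. If that point has index $2$, both corners meet $F$ exactly when the other four atoms satisfy the conditions. If it has index $1$ or $3$, both corners meet $F$ exactly when $\alpha_0=\alpha_2=\alpha_4=\neg P$, since the free atom can be chosen to satisfy the second condition.

Consider a factor with two actions of a member of $F$. Its end atoms differ exactly when it goes from $(1,0)$ to $(2,1)$, that is, exactly when its actions are $a_2$ and $b_1$. So all hypotheses (2) hold in the model of Lemma 6.1, and the right side of (3) is $0$ there. But $L(\langle a_1a_2\mid b_1b_2\rangle)$ meets $F$, so the left side is nonzero. ∎

The terms $\langle a_1a_2\mid b_1b_2\rangle$ and $0$ are race-free. So Theorem 5.1 does not extend to reasoning under relational Hoare hypotheses.

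### 6.3 Unambiguous Terms and Inequalities

Call a term $B$ ***unambiguous*** if each grid has at most one path in $L(B)$. Race-free terms are unambiguous, because two paths of the same grid exhibit a race where they first diverge. The weaker property does not suffice for completeness.

**Theorem 6.3.** *There are star-free terms $A$ and $B$, with $A$ race-free and $B$ unambiguous, such that $A=B$ is relationally valid but fails in a \*-continuous BiKAT with projections.*

*Proof.* We use Mackey's counterexample to Keller's conjecture [11]. It is a set $K$ of $256$ words in $\{0,1,2,3\}^8$, any two of which differ in at least two positions and differ by exactly $2$ in some position. Put

$$C_0=\langle a]P[b\rangle,\quad C_2=\langle a]\neg P[b\rangle,\quad C_1=[b\rangle P\langle a],\quad C_3=[b\rangle\neg P\langle a],$$

$$A=(\langle a\mid b\rangle P)^8,\qquad B=\sum_{w\in K}\ \prod_{i=1}^8(C_{w_i}P).$$

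All paths of $A$ have the same sequence of actions, so $A$ is race-free. Clearly $\mathrm{Gr}(B)\subseteq\mathrm{Gr}(A)$.

Whether a grid of $A$ has a path in the summand for $w$ depends only on the $16$ atoms at the points $(i,i-1)$ and $(i-1,i)$. The summand prescribes $8$ of them, so it accepts $2^8$ of the $2^{16}$ assignments. Two words differing by $2$ in some position prescribe opposite atoms at the same point. Hence the $256$ summands partition the assignments. So $B$ is unambiguous and $\mathrm{Gr}(A)=\mathrm{Gr}(B)$.

The set $L(B)$ contains no whole corner. Otherwise two of its paths would differ in exactly one interior atom. That atom cannot be on the diagonal, where $P$ is required. If it were off the diagonal, two words of $K$ would differ in just one position.

Let $F$ be the set of paths with $16$ actions that are not in $L(B)$. It meets every corner with $16$ actions and no other corner, so it is balanced. It meets $L(A)$, which does contain a whole corner. In the model of Lemma 6.1 we thus have $B=0\ne A$. ∎

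The last limitation is a classical reduction, in the manner of Rabin and Scott [14], which we include to complete the picture.

**Proposition 6.4.** *The relationally valid inequalities between race-free terms are not recursively enumerable. In particular, some are not derivable.*

*Proof.* Use no tests or bitests, so that a grid is a pair of words. Let nonerasing morphisms $g,h$ be an instance of Post's correspondence problem. The relations

$$\{(w,g(w))\mid w\ne\varepsilon\}\qquad\text{and}\qquad\{(w,u)\mid u\ne h(w)\}$$

are accepted by deterministic two-tape automata, which read a letter of $w$ and compare its image with the other tape. So they are the grid sets of race-free terms. The first is included in the second iff the instance has no solution. ∎

## 7 Discussion

### 7.1 Related Work

BiKAT, its models, law (1) and the three questions of Sect. 1 are due to Antonopoulos et al. [2]. Conditional alignment of loops goes back to Beringer [4]. Shemer et al. [15] prove semantic adequacy for schedules of $k$ copies of a program. Nagasamudram, Banerjee and Naumann [12] show that a relational Hoare logic can reproduce proofs based on alignment automata, taking a conditionally aligned loop rule as primitive. Our results concern what follows from KAT and LRC alone.

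For Kleene algebra with commutativity conditions, undecidability is due to Kuznetsov [10] and to Azevedo de Amorim, Zhang and Gaboardi [3]. Xu et al. [17] show that the full equational theory is decidable exactly for transitive commutation, and that in this case continuity adds no equations. Theorem 5.1 gives a complete fragment for a commutation relation on the other side of that boundary.

Without tests, the decidability part of Theorem 5.1 amounts to Bird's theorem on deterministic two-tape automata [5]. The idea of completing two automata to a finite diagram, in which some states may read either tape, comes from Bird's algorithm. Harju and Karhumäki [7] proved decidability for any number of tapes by linear algebra over division rings. Lemma 5.6 borrows their use of linear dependence, in an elementary form. Smith and Salomaa [16] decide equivalence of deterministic automata that move through a picture in two directions, which resembles our setting with bitests only. Those works give algorithms. To our knowledge, derivability from the Kleene algebra axioms and commutativity is new even without tests.

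Proposition 6.4 already implies that BiKAT is incomplete, by a recursion-theoretic argument of the kind noted in [3]. That argument says nothing about \*-continuous BiKATs, which Theorem 6.2 covers. The constraints in Example 2.3 are those of the Popescu–Rohrlich box [13], read in terms of possibilities as in [1]. The quotient in Lemma 6.1 is related to the closed-language models for Kleene algebra with hypotheses [6].

### 7.2 Future Work

Theorem 4.1 holds for any number of programs, but Theorem 5.1 is proved only for two. Lemma 5.6 relies on there being exactly two directions, and we do not know whether deterministic schedules of three programs enjoy the same completeness.

Our decision procedure comes with no complexity bound, and our terms exclude primitive actions that update both states at once. Finally, the counterexample in Theorem 6.3 uses a bitest. We leave open whether BiKAT is complete for unambiguous terms without bitests.
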